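\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\operatorname{d}}
\newcommand{\dH}{\operatorname{d_{\mathrm{H}}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

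\title{A short proof of Matui's long exact sequences\\
for homology of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui proved two excision theorems for the homology of totally disconnected \'etale groupoids, one for regular open subgroupoids and one for regular factor maps. We give a short and self-contained proof of both, including the construction of the auxiliary \'etale groupoids and the isomorphisms of chain complexes. For a subgroupoid, the argument rests on the pasting lemma. For a factor map, we identify the relative complex with a complex of cocycles on the groupoid of pairs of distinct arrows with the same image. This identification does not require regularity, and excision is an immediate consequence of it.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
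%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study the relative homology of a pair of \'etale groupoids with totally disconnected unit spaces. The homology theory is that of M. Crainic and I. Moerdijk \cite{CM}, in the concrete form used in \cite{Ma12}. If $\G'$ is an open subgroupoid of $\G$, or a factor of $\G$, then the chain complex of $\G'$ embeds in that of $\G$, and a long exact sequence results. To use this sequence one has to compute the homology of the quotient complex. Following I. F. Putnam's work on $K$-theory \cite{Pu21}, H. Matui \cite{Ma22} showed that, under a regularity hypothesis, one may discard the part of the unit space over which $\G$ and $\G'$ agree. What remains is a pair of \'etale groupoids for a suitable finer topology, and this pair has the same quotient complex.

Our purpose is to give a simpler proof of these results. Theorems \ref{LES_sub} and \ref{LES_factor} below are the two main theorems of \cite{Ma22} (Theorems 3.11 and 4.20 there), with the same hypotheses, topologies and coefficients. We also prove that the auxiliary groupoids are \'etale, and that the quotient complexes themselves are isomorphic. Only definitions are taken from \cite{Ma22,Pu21}.

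The idea can be seen for a minimal homeomorphism $\phi$ of a Cantor set $X$, with $\G=\Z\ltimes X$. First let $\G'$ be obtained by cutting one orbit between $y$ and $\phi(y)$. The orbit is dense, so it has to be given a new topology. But the set $\Delta=\G\setminus\G'$ of arrows crossing the cut is already discrete in $\G$. Next let $\G'$ be obtained by identifying $\phi^n(x)$ with $\phi^n(y)$ for all $n$, where $x,y$ is an asymptotic pair. Again the points concerned are dense in $X$. But the set $D$ of ordered pairs of distinct identified points is already discrete in $X\times X$. In general $\Delta$ and $D$ are locally compact as they stand, and we work with them throughout. In both situations the new unit space is the image of this space under an open map, and the new groupoid is a fibre product with it (Lemma \ref{refine}).

In the subgroupoid situation, the only further input is that a string of arrows leaves $\G'$ exactly when one of its partial products does. The pasting lemma turns this into Lemma \ref{pasting}. That lemma replaces both the results quoted from \cite[Section 6]{Pu21} and the arguments with sequences in \cite[Section 3]{Ma22}.

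In the factor groupoid situation, we use the difference map
\[
(\delta f)(x,y)=f(x)-f(y).
\]
It identifies the quotient complex with a complex of cocycles on $D$ (Proposition \ref{model}). Passing to the auxiliary groupoids does not change $D$, and the theorem follows. In \cite[Section 4]{Ma22} the isomorphism is instead constructed by truncating functions, and one has to show that the truncation is well defined, bijective and compatible with local homeomorphisms. These verifications are not needed here. Nor do we need to transport regularity along local homeomorphisms, or to estimate products in the Hausdorff metric.

Several ingredients have predecessors. Putnam's excision theorem compares two $C^*$-algebras having the same image under a derivation, and for two-to-one maps the derivation described in \cite[Section 1]{Pu21} is essentially $\delta$. Our comparison of images follows this pattern. What we add is an intrinsic description of the image, for arbitrary fibres. The description comes from Lemma \ref{descent}, which is an elementary case of descent along a proper surjection, or of the exactness of the Amitsur complex (see \cite{Co,Gr}); we claim no novelty for that lemma. Fibre products of a factor map also underlie Putnam's homology for Smale spaces \cite{Pu14}, and M. Barge and L. Sadun \cite{BS} proved an excision theorem for the quotient cohomology of tiling spaces. As for later work on the sequences of \cite{Ma22}, R. Deeley and R. Willett \cite[Section 7]{DW} extended the one for an open inclusion to unit spaces that are not totally disconnected, and L. Melodia \cite[Theorem 3.1.10]{Me} reproved sequences of this type at the level of Moore complexes.

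Section 2 fixes notation and explains how to refine the topology of a unit space. Section 3 treats subgroupoids and Section 4 treats factor maps. Section 5 is not needed for the two theorems. It shows that the two notions of regularity amount to the same openness condition, and applies this to two-to-one factor maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Boolean spaces}

We call a space \emph{Boolean} if it is second countable, locally compact, Hausdorff and totally disconnected. Such a space has a basis of compact open sets. Open subsets, closed subsets and fibre products of Boolean spaces are Boolean. A continuous map is \emph{proper} if preimages of compact sets are compact. A proper map between Boolean spaces is closed.

Throughout, $A$ is a discrete abelian group, and $C_c(X,A)$ is the group of compactly supported continuous functions $X\to A$. The support $\supp f=\{x\mid f(x)\neq0\}$ of such a function is compact and open. For $U\subset X$ open, we regard $C_c(U,A)$ as a subgroup of $C_c(X,A)$ by extending functions by zero. The following facts are standard.

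\begin{lemma}\label{top}
\begin{enumerate}
\item A continuous open surjection $q:Z\to Y$ is a quotient map. If $Z$ is Boolean and $Y$ injects continuously into a Boolean space, then $Y$ is Boolean.
\item Let $q:Z\to B$ and $t:W\to B$ be continuous maps of Boolean spaces. If $q$ is surjective, open, a local homeomorphism or proper, then so is its base change $Z\times_BW\to W$.
\item Let $u:Z\to W$ be continuous and let $v:W\to B$ be a local homeomorphism. If $v\circ u$ is open, then $u$ is open.
\item If $F$ is a closed subset of a Boolean space $X$, then the restriction map $C_c(X,A)\to C_c(F,A)$ is surjective, with kernel $C_c(X\setminus F,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $q$ sends bases to bases and compact neighborhoods to compact neighborhoods. The injection makes $Y$ Hausdorff and totally disconnected.

(2) The image of $U\times_BV$ is $V\cap t^{-1}(q(U))$, and the projection is injective on this set if $q$ is injective on $U$. The preimage of a compact set $K$ is closed in $q^{-1}(t(K))\times K$.

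(3) If $u(U)$ lies in an open set $V$ on which $v$ is injective, then $u(U)=V\cap v^{-1}(v(u(U)))$.

(4) Every compact open subset of $F$ is the intersection of $F$ with a compact open subset of $X$.
\end{proof}

\subsection{\'Etale groupoids and homology groups}

An \emph{ample groupoid} is a topological groupoid $\G$ whose underlying space is Boolean and whose range map $r:\G\to\G^{(0)}$ is a local homeomorphism. These are the totally disconnected \'etale groupoids of \cite{Ma22}. The source map is $s$, and $\G|Y:=r^{-1}(Y)\cap s^{-1}(Y)$ for $Y\subset\G^{(0)}$.

For $n\geq1$, let $\G^{(n)}\subset\G^n$ be the space of strings $\xi=(g_1,\dots,g_n)$ with $s(g_i)=r(g_{i+1})$. The \emph{vertices} of $\xi$ are $r(g_1),\dots,r(g_n),s(g_n)$, numbered from $0$ to $n$, and we put $r(\xi):=r(g_1)$. A unit is its own only vertex. The face map $d_i:\G^{(n)}\to\G^{(n-1)}$ deletes the $i$-th vertex. Thus $d_0$ drops $g_1$, $d_n$ drops $g_n$, and the other $d_i$ multiply $g_i$ and $g_{i+1}$; for $n=1$ we have $d_0=s$ and $d_1=r$. The face maps are local homeomorphisms, and hence so is $r:\G^{(n)}\to\G^{(0)}$. The groups $C_c(\G^{(n)},A)$, $n\geq0$, with the differential
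\begin{equation}\label{boundary}
(\partial f)(\eta):=\sum_{i=0}^n(-1)^i\sum_{\xi\in d_i^{-1}(\eta)}f(\xi)
\qquad(\eta\in\G^{(n-1)})
\end{equation}
form a chain complex $\cC(\G,A)$, whose homology is $H_*(\G,A)$. An open subgroupoid gives a subcomplex. Whenever $\cC(\G',A)$ is identified with a subcomplex of $\cC(\G,A)$, the homology of the quotient is written $H_*(\G/\G',A)$.

\subsection{Refining the topology of the unit space}

Let $\G$ be an ample groupoid, and let $Y\subset\G^{(0)}$ carry a Boolean topology that is finer than the relative one. We write $\G_Y$ for the set $r^{-1}(Y)$, topologized by identifying it with $Y\times_{\G^{(0)}}\G$ through $g\mapsto(r(g),g)$.

\begin{lemma}\label{refine}
Suppose that $s$ maps $\G_Y$ continuously into $Y$.
\begin{enumerate}
\item $\G_Y=\G|Y$ is an ample groupoid with unit space $Y$.
\item For $n\geq1$, the map $\xi\mapsto(r(\xi),\xi)$ is a homeomorphism from $\G_Y^{(n)}$ onto $Y\times_{\G^{(0)}}\G^{(n)}$.
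\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $\G_Y$ is Boolean, and $r:\G_Y\to Y$ is a local homeomorphism by base change. A map into $\G_Y$ is continuous exactly when it is continuous into $\G$ and its composite with $r$ is continuous into $Y$. Since $r(gh)=r(g)$ and $r(g^{-1})=s(g)$, multiplication and inversion are continuous. The inclusion $Y\to\G_Y$ is continuous with continuous left inverse $r$, so it is an embedding.

(2) The map is a continuous bijection over $Y$, and both sides map to $Y$ by local homeomorphisms. Apply Lemma \ref{top} (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subgroupoid situation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{setting}\label{sub}
Let $\G'$ be an open subgroupoid of an ample groupoid $\G$ with $\G'^{(0)}=\G^{(0)}$. Put $\Delta:=\G\setminus\G'$, and give $Y:=r(\Delta)$ the quotient topology from $r:\Delta\to Y$. Put $\H:=\G|Y$ and $\H':=\G'|Y$. For $n\geq0$, let $\Delta_n$ be the closed subspace $\G^{(n)}\setminus\G'^{(n)}$ of $\G^{(n)}$.
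\end{setting}

\begin{definition}[{\cite[Section 6]{Pu21}, \cite[Definitions 3.2, 3.6]{Ma22}}]\label{subdef}
The inclusion $\G'\subset\G$ is \emph{regular} if $r:\Delta\to Y$ is open. The groupoid $\H'$ is given the quotient topology from the multiplication map
\[
m:M:=\{(g,h)\in\G^{(2)}\mid g,h\in\Delta,\ gh\in\G'\}\to\H',
\]
and $\H=\H'\sqcup\Delta$ is given the disjoint union topology.
\end{definition}

That $m(M)=\H'$ and $\H=\H'\sqcup\Delta$ will be seen in the proof of Proposition \ref{Hample}. Everything in this section follows from the next observation.

\begin{lemma}\label{pasting}
For $n\geq1$, the map $r$ sends $\Delta_n$ continuously into $Y$.
\end{lemma}
\begin{proof}
A string $(g_1,\dots,g_n)$ lies in $\G'^{(n)}$ if and only if all the products $g_1\cdots g_i$ lie in $\G'$. Hence $\Delta_n$ is the union of the $n$ closed sets $\{g_1\cdots g_i\in\Delta\}$. On the $i$-th set, $r$ is the continuous map $(g_1,\dots,g_n)\mapsto g_1\cdots g_i\in\Delta$ followed by $r:\Delta\to Y$. The pasting lemma finishes the proof.
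\end{proof}

\begin{proposition}\label{Hample}
If $\G'\subset\G$ is regular, then $\H$ is the ample groupoid $\G_Y$, and $\H'$ is a clopen subgroupoid of it.
\end{proposition}
\begin{proof}
The inclusion $Y\to\G^{(0)}$ is continuous, so $Y$ is Boolean by Lemma \ref{top} (1). The map
\[
\{(h,g)\in\Delta\times\G\mid r(h)=r(g)\}\to\G_Y,\qquad(h,g)\mapsto g
\]
is a base change of $r:\Delta\to Y$, hence a continuous open surjection. Its composite with $s$ is $(h,g)\mapsto r(g^{-1},h)$, and $(g^{-1},h)\in\Delta_2$. By Lemma \ref{pasting}, this composite is continuous into $Y$. So $s:\G_Y\to Y$ is continuous, and $\G_Y$ is an ample groupoid by Lemma \ref{refine}. Algebraically it is $\H$.

We compare the topologies. The inclusion $\Delta\to\G_Y$ is continuous, and it is open by Lemma \ref{top} (3), because $r:\Delta\to Y$ is open. Thus $\Delta$, with its original topology, is an open subspace of $\G_Y$. Its complement $\H'=\G_Y\cap\G'$ is open as well. It follows that $M$ is an open subspace of $\G_Y^{(2)}$, and so $m=d_1:M\to\H'$ is continuous and open for the topology of $\G_Y$. It is also surjective: for $k\in\H'$, choose $h\in\Delta$ with $r(h)=r(k)$; then $(h,h^{-1}k)\in M$. Hence $\G_Y$ induces the quotient topology on $\H'$.
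\end{proof}

\begin{theorem}\label{LES_sub}
In Setting \ref{sub}, suppose that $\G'\subset\G$ is regular, and let $A$ be a discrete abelian group. Then restriction of functions identifies the chain complexes $\cC(\G,A)/\cC(\G',A)$ and $\cC(\H,A)/\cC(\H',A)$. Consequently there is a diagram with exact rows
\[
\xymatrix@M=8pt{
\cdots \ar[r] & H_n(\G',A) \ar[r] & H_n(\G,A) \ar[r]
& H_n(\G/\G',A) \ar[r] \ar@{=}[d] & \cdots \\
\cdots \ar[r] & H_n(\H',A) \ar[r] & H_n(\H,A) \ar[r]
& H_n(\H/\H',A) \ar[r] & \cdots.
}
\]
\end{theorem}
\begin{proof}
Both complexes vanish in degree $0$. For $n\geq1$, Lemma \ref{pasting} and Lemma \ref{refine} (2) show that $\Delta_n\subset\H^{(n)}$ and that this inclusion is continuous. The inclusion $\H^{(n)}\to\G^{(n)}$ is continuous too. Hence $\Delta_n=\H^{(n)}\setminus\H'^{(n)}$ as topological spaces. By Lemma \ref{top} (4), both quotient complexes equal $C_c(\Delta_n,A)$ in degree $n$. For $\eta\in\Delta_{n-1}$ the sets $d_i^{-1}(\eta)$ lie in $\Delta_n$, so both differentials are given by the same formula \eqref{boundary}. The rows are the long exact sequences of the two pairs of complexes.
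\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factor groupoid situation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove two lemmas about spaces in Section 4.1 and apply them to groupoids in Section 4.2.

\subsection{Cocycles and regular maps}

Let $\pi:X\to X'$ be a proper surjection of Boolean spaces. Put
\[
R(\pi):=\{(x,y)\in X\times X\mid\pi(x)=\pi(y)\},\qquad
D(\pi):=\{(x,y)\in R(\pi)\mid x\neq y\},
\]
and $\rho(x,y):=\pi(x)$. The space $R(\pi)$ is Boolean and $D(\pi)$ is open in it. Let $Z(\pi,A)$ be the group of those $c\in C_c(D(\pi),A)\subset C_c(R(\pi),A)$ that satisfy
\begin{equation}\label{cocycle}
c(x,y)+c(y,z)=c(x,z)\qquad\text{whenever }\pi(x)=\pi(y)=\pi(z).
\end{equation}
For $f\in C_c(X,A)$, set $(\delta f)(x,y):=f(x)-f(y)$. This is a continuous function on $R(\pi)$. It vanishes on the diagonal and outside the compact set $\rho^{-1}(\pi(\supp f))$. So $\delta f\in Z(\pi,A)$.

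\begin{lemma}\label{descent}
The sequence
\[
0\longrightarrow C_c(X',A)\xrightarrow{\ \pi^*\ }C_c(X,A)
\xrightarrow{\ \delta\ }Z(\pi,A)\longrightarrow0
\]
is exact.
\end{lemma}
\begin{proof}
The kernel of $\delta$ consists of the functions that are constant on fibres. Since $\pi$ is a closed surjection, these are exactly the pull-backs.

Let $c\in Z(\pi,A)$ and $x'\in X'$. Choose $x_0\in\pi^{-1}(x')$, and extend the function $c(\,\cdot\,,x_0)$ on the compact set $\pi^{-1}(x')$ to some $f\in C_c(X,A)$. By \eqref{cocycle}, $c=\delta f$ over $x'$. So the compact set $\rho(\supp(c-\delta f))$ misses $x'$, and $c=\delta f$ over a compact open neighborhood of $x'$. Cover $\rho(\supp c)$ by finitely many such neighborhoods $U_j$, with corresponding functions $f_j$, and shrink them to be disjoint. Then $c=\delta\bigl(\sum_j1_{\pi^{-1}(U_j)}f_j\bigr)$.
\end{proof}

Now fix compatible metrics on $X$ and $X'$. Write $\d$ for the one on $X$, and $\dH$ for the associated Hausdorff metric on nonempty compact sets.

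\begin{definition}[{\cite[Section 7]{Pu21}, \cite[Definition 4.1]{Ma22}}]\label{regular}
The map $\pi$ is \emph{regular} if, given $x'\in X'$ and $\ep>0$, every $y'$ in some open neighborhood $U'$ of $x'$ satisfies
\[
\dH(\pi^{-1}(x'),\pi^{-1}(y'))<\ep\quad\text{or}\quad\diam\pi^{-1}(y')<\ep.
\]
Let $X'_\pi$ be the set of points with more than one preimage, with the metric $\d'_\pi(x',y'):=\dH(\pi^{-1}(x'),\pi^{-1}(y'))$. Let $X_\pi:=\pi^{-1}(X'_\pi)$, with the metric $\d(x,y)+\d'_\pi(\pi(x),\pi(y))$.
\end{definition}

The metrics enter the proof of the theorem only through the next lemma.

\begin{lemma}\label{open}
Suppose that $\pi$ is regular.
\begin{enumerate}
\item The map $\rho:D(\pi)\to X'_\pi$ is a continuous open surjection.
\item The inclusion $X'_\pi\to X'$ is continuous, $X'_\pi$ is Boolean, and $x\mapsto(x,\pi(x))$ is a homeomorphism from $X_\pi$ onto $X\times_{X'}X'_\pi$.
\item $D(\pi|X_\pi)=D(\pi)$ as topological spaces.
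\end{enumerate}
\end{lemma}
\begin{proof}
(1) Surjectivity is clear. Let $(x,y)\in D(\pi)$, $x':=\pi(x)$ and $0<\ep<\d(x,y)/2$. Take $U'$ as in Definition \ref{regular}. The pairs $(u,v)\in D(\pi)$ with $\pi(u)\in U'$ and $\d(u,v)>\ep$ form a neighborhood of $(x,y)$. For them the second alternative fails, so $\d'_\pi(x',\pi(u))<\ep$. This proves continuity. If $y'\in X'_\pi$ and $\d'_\pi(x',y')<\ep$, then $\pi^{-1}(y')$ contains points $u$ and $v$ with $\d(x,u)<\ep$ and $\d(y,v)<\ep$. They are distinct, so $y'=\rho(u,v)$. This proves openness.

(2) The map $\rho$ is a quotient map onto $X'_\pi$ and is continuous into $X'$. Hence the inclusion is continuous, and Lemma \ref{top} (1) applies. The last assertion restates the definition of the metric on $X_\pi$.

(3) The sets are equal, and the topology of the left side is finer. By (1) and (2), both coordinate maps $D(\pi)\to X_\pi$ are continuous, so the topologies agree.
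\end{proof}

\subsection{Factor maps of groupoids}

\begin{setting}\label{factor}
Let $\pi:\G\to\G'$ be a \emph{factor map} of ample groupoids. This means a continuous proper surjective homomorphism that maps $r^{-1}(x)$ bijectively onto $r^{-1}(\pi(x))$ for every unit $x$. Put $X:=\G^{(0)}$ and $X':=\G'^{(0)}$, and let $\pi^{(n)}:\G^{(n)}\to\G'^{(n)}$, $n\geq0$, be the induced maps.
\end{setting}

Taking inverses, we see that $\pi$ is also bijective on source fibres. Lifting one arrow at a time, we obtain the following unique lifting property.
\begin{itemize}
\item[(U)] If $x\in X$ lies over the $k$-th vertex of $\xi'\in\G'^{(n)}$, then exactly one $\xi\in\G^{(n)}$ over $\xi'$ has $x$ as its $k$-th vertex.
\end{itemize}
In particular, if $\pi(g)$ is a unit, then $g=r(g)$. So $\pi^{-1}(X')=X$, and $\pi^{(0)}$ is a proper surjection.

\begin{lemma}\label{lift}
\begin{enumerate}
\item The map $\xi\mapsto(r(\xi),\pi^{(n)}(\xi))$ is a homeomorphism from $\G^{(n)}$ onto $X\times_{X'}\G'^{(n)}$. Hence $\pi^{(n)}$ is a proper surjection.
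\item Pull-back is an injective chain map $\pi^*:\cC(\G',A)\to\cC(\G,A)$.
\item If $\cK\to\G'$ is a continuous homomorphism of ample groupoids, then $\cP:=\G\times_{\G'}\cK$ is an ample groupoid and $\cP\to\cK$ is a factor map.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (U), the map is a continuous bijection over $X$. Both sides map to $X$ by local homeomorphisms, so Lemma \ref{top} (3) applies. Thus $\pi^{(n)}$ is a base change of $\pi^{(0)}$.

(2) Let $\eta\in\G^{(n-1)}$ and $d_i(\xi')=\pi^{(n-1)}(\eta)$. Fix a vertex of $\xi'$ other than the $i$-th. By (U), a lift $\xi$ of $\xi'$ satisfies $d_i(\xi)=\eta$ if and only if it passes through the corresponding vertex of $\eta$, and there is exactly one such lift. So $\pi^{(n)}$ maps $d_i^{-1}(\eta)$ bijectively onto $d_i^{-1}(\pi^{(n-1)}(\eta))$. Now use \eqref{boundary}.

(3) $\cP$ is a closed subgroupoid of $\G\times\cK$, with unit space $X\times_{X'}\cK^{(0)}$. By (1),
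\[
\cP\cong X\times_{X'}\cK\cong\cP^{(0)}\times_{\cK^{(0)}}\cK,
\]
and the range map of $\cP$ is the first projection on the right. Hence it is a local homeomorphism, and $\cP\to\cK$ is bijective on range fibres. Being a base change of $\pi$, the map $\cP\to\cK$ is proper and surjective.
\end{proof}

The next proposition holds for every factor map, regular or not.

\begin{proposition}\label{model}
The space $\cD:=D(\pi)\subset\G\times\G$ is an ample groupoid, and $\cD^{(n)}=D(\pi^{(n)})$ for all $n\geq0$. The groups $Z(\pi^{(n)},A)$ form a subcomplex $\cZ(\pi,A)$ of $\cC(\cD,A)$, and $\delta$ induces an isomorphism of chain complexes
\[
\cC(\G,A)/\cC(\G',A)\cong\cZ(\pi,A).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lift} (3), $\cR:=\G\times_{\G'}\G$ is an ample groupoid, and its two projections $p_1,p_2$ onto $\G$ are factor maps. Clearly $\cR^{(n)}=R(\pi^{(n)})$. By (U), two distinct strings with the same image differ at every vertex. Hence $\cD$ is the reduction of $\cR$ to the open invariant set $D(\pi^{(0)})$, and $\cD^{(n)}=D(\pi^{(n)})$. By Lemma \ref{lift} (2),
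\[
\delta=p_1^*-p_2^*:\cC(\G,A)\to\cC(\cR,A)
\]
is a chain map. By Lemma \ref{descent}, its kernel is $\pi^*\cC(\G',A)$ and its image is $\cZ(\pi,A)$, which lies in the subcomplex $\cC(\cD,A)$.
\end{proof}

Fix compatible metrics on $\G$ and $\G'$, and let $\G_\pi$ and $\G'_\pi$ be the spaces of Definition \ref{regular} for $\pi:\G\to\G'$.

\begin{proposition}\label{Gpiample}
If $\pi$ is regular, then $\G_\pi$ and $\G'_\pi$ are ample groupoids, and $\pi:\G_\pi\to\G'_\pi$ is a factor map.
\end{proposition}
\begin{proof}
As $\pi^{-1}(X')=X$, the restriction $\pi^{(0)}$ is regular. Put $Y:=X'_{\pi^{(0)}}$, and let $\rho_0:\cD^{(0)}\to Y$ be the continuous open surjection of Lemma \ref{open}. Lemma \ref{lift} (1) gives $\cD\cong\cD^{(0)}\times_{X'}\G'$. Therefore
\[
\rho:\cD\to Y\times_{X'}\G'=\G'_Y
\]
is a base change of $\rho_0$, and is a continuous open surjection. By Lemma \ref{open}, the same map $\rho$ is a continuous open surjection onto $\G'_\pi$. So $\G'_\pi=\G'_Y$ as topological spaces. Since $s\circ\rho=\rho_0\circ s$, the source map sends $\G'_Y$ continuously into $Y$. By Lemma \ref{refine}, $\G'_\pi$ is an ample groupoid. Finally, $\G_\pi=\G\times_{\G'}\G'_\pi$ by Lemma \ref{open} (2), and Lemma \ref{lift} (3) gives the remaining assertions.
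\end{proof}

\begin{theorem}\label{LES_factor}
In Setting \ref{factor}, suppose that $\pi$ is regular, and let $A$ be a discrete abelian group. Then there is an isomorphism of chain complexes
\[
\Pi:\cC(\G,A)/\cC(\G',A)\to\cC(\G_\pi,A)/\cC(\G'_\pi,A),
\]
characterized by $\delta\circ\Pi=\delta$. Consequently there is a diagram with exact rows
\[
\xymatrix@M=8pt{
\cdots \ar[r] & H_n(\G',A) \ar[r]^{\pi^*} & H_n(\G,A) \ar[r]
& H_n(\G/\G',A) \ar[r] \ar@{=}[d] & \cdots \\
\cdots \ar[r] & H_n(\G'_\pi,A) \ar[r]^{\pi^*} & H_n(\G_\pi,A) \ar[r]
& H_n(\G_\pi/\G'_\pi,A) \ar[r] & \cdots.
}
\]
\end{theorem}
\begin{proof}
By Lemma \ref{open} (3), the factor maps $\G\to\G'$ and $\G_\pi\to\G'_\pi$ have the same topological groupoid $\cD$. Condition \eqref{cocycle} is also the same for both, because it is vacuous on one-point fibres. So they have the same complex $\cZ$. Apply Proposition \ref{model} to each of them.
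\end{proof}

The isomorphism $\Pi$ is given by Matui's truncation formula \cite[Definition 4.10]{Ma22}. Indeed, let $f\in C_c(\G^{(n)},A)$, and let $K'\subset(\G'_\pi)^{(n)}$ be any compact open set containing the compact set $\rho(\supp\delta f)$. Let $f_{K'}\in C_c(\G_\pi^{(n)},A)$ be equal to $f$ over $K'$ and to $0$ elsewhere. Then $\delta f_{K'}=\delta f$, so $\Pi[f]=[f_{K'}]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples: two-to-one factor maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To check regularity in examples, it is convenient to have the converse of Lemma \ref{open} (1). It puts Definition \ref{regular} in the same form as Definition \ref{subdef}, with $D(\pi)$ in the role of $\Delta$.

\begin{proposition}\label{criterion}
A proper surjection $\pi:X\to X'$ of Boolean spaces is regular if and only if $\rho:D(\pi)\to X'_\pi$ is open for the quotient topology on $X'_\pi$.
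\end{proposition}
\begin{proof}
Necessity follows from Lemma \ref{open} (1). Suppose that $\rho$ is open and that regularity fails for $x'$ and $\ep$. Then there are points $y'_k\to x'$ whose fibres $F_k$ satisfy $\diam F_k\geq\ep$ and $\dH(F,F_k)\geq\ep$, where $F:=\pi^{-1}(x')$. Choose $u_k,v_k\in F_k$ with $\d(u_k,v_k)\geq\ep$. As $\pi$ is proper, we may assume that $(u_k,v_k)$ converges in $D(\pi)$. Then $x'\in X'_\pi$, and $y'_k\to x'$ in the quotient topology.

Cover $F$ by finitely many open balls $B_j$ of radius $\ep/3$ with centres in $F$. Each set $\rho(D(\pi)\cap(B_j\times X))$ is open and contains $x'$, so $F_k$ eventually meets every $B_j$. Since $\pi$ is closed, $F_k$ is eventually contained in $\bigcup_jB_j$. Hence $\dH(F,F_k)\leq2\ep/3$ for large $k$, a contradiction.
\end{proof}

In particular, we recover Lemma 4.15 of \cite{Ma22} in the direction used in applications: in Theorem \ref{LES_factor}, regularity need only be assumed on the unit spaces.

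\begin{corollary}
In Setting \ref{factor}, if $\pi^{(0)}$ is regular, then so is every $\pi^{(n)}$. Moreover, $(\G'^{(n)})_{\pi^{(n)}}=(\G'_\pi)^{(n)}$ as topological spaces.
\end{corollary}
\begin{proof}
Put $Y:=X'_{\pi^{(0)}}$. By Lemma \ref{lift} (1), the map $\rho:D(\pi^{(n)})\to Y\times_{X'}\G'^{(n)}$ is a base change of $D(\pi^{(0)})\to Y$, so it is a continuous open surjection. By Proposition \ref{criterion}, $\pi^{(n)}$ is regular. By Lemma \ref{open} (1), the target of $\rho$ is $(\G'^{(n)})_{\pi^{(n)}}$, and by Lemma \ref{refine} (2) it is $(\G'_\pi)^{(n)}$.
\end{proof}

\begin{example}
Let $\pi:\G\to\G'$ be a factor map whose fibres have at most two points, and let $\sigma(g,h):=(h,g)$ be the flip on $\cD$. For open $U\subset\cD$, the set $\rho^{-1}(\rho(U))=U\cup\sigma(U)$ is open. So $\pi$ is automatically regular. Condition \eqref{cocycle} reduces to $c\circ\sigma=-c$.

Suppose in addition that $\cD^{(0)}=E\sqcup\sigma(E)$ for a clopen invariant set $E$. Then restriction identifies $\cZ(\pi,A)$ with $\cC(\cD|E,A)$. Also, $\rho:\cD|E\to\G'_\pi$ is a continuous open bijective homomorphism. Hence
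\[
H_n(\G/\G',A)\cong H_n(\G'_\pi,A)\qquad(n\geq0).
\]
For the asymptotic pair in the introduction, we may take $E=\{(\phi^n(x),\phi^n(y))\mid n\in\Z\}$. Then $\cD|E$ is the groupoid of the translation action of $\Z$ on itself, which has the homology of a point. We obtain the exact sequence
\[
0\longrightarrow H_0(\G',\Z)\longrightarrow H_0(\G,\Z)\longrightarrow\Z\longrightarrow0,
\]
in agreement with \cite{GPS}.
\end{example}

\end{document}
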